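\documentclass[aps,pra,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\N}{\mathcal N}
\newcommand{\K}{\mathcal K}
\newcommand{\Lop}{\mathcal L}
\newcommand{\T}{\mathcal T}
\newcommand{\Q}{\mathcal Q}
\newcommand{\en}[1]{\|#1\|_E}
\allowdisplaybreaks

\begin{document}

\title{Asymptotically exact low-dimensional wave equations for cigar-shaped and disk-shaped dipolar Bose-Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain one- and two-dimensional wave equations for dipolar condensates polarised in any direction, and prove that their ground states reproduce those of the three-dimensional Gross-Pitaevskii equation through the dimensional crossover. Each equation combines the exact transverse chemical potential with the fixed-width dipolar kernel. For a small trap-frequency ratio $\lambda$ and fixed peak density, the reconstructed wavefunction has a density error $O(\lambda^2|\ln\lambda|^{1/2})$ and an energy error per atom $O(\lambda^4|\ln\lambda|)$, the edge of the cloud included. In the same limit, the density error of every variable-width Gaussian ansatz stays bounded away from zero. For oblique polarisation, every mirror-symmetric transverse profile gives an error of at least order $\lambda$. The results allow for the Lee-Huang-Yang term, and extend to metastable condensates with dominant dipolar interactions below the roton instability.
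\end{abstract}

\maketitle

\section{Introduction}

Bose-Einstein condensates (BECs) of chromium, dysprosium and erbium \cite{Cr,Dy,Er} have made the dipole-dipole interaction (DDI) a standard ingredient of quantum-gas physics \cite{Lahaye}. The sign of the DDI depends on direction, so the shape of the trap decides whether attraction or repulsion prevails. Elongated and flattened traps are especially important, since they support the roton \cite{Santos,Chomaz}.

For such traps one would like to replace the three-dimensional (3D) Gross-Pitaevskii equation (GPE) by a 1D or 2D equation. The usual reduction freezes the tightly confined motion in the oscillator ground state \cite{Cai}. Error bounds for dipolar dimension reduction were proved by Bao, Ben Abdallah and Cai \cite{BBC} and by Bao, Le Treust and M\'ehats \cite{BLM}. Both concern an interaction energy that is small compared with the transverse level spacing. They do not cover the dimensional crossover, where the two energies are comparable.

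For contact interactions the crossover can be described by a Gaussian of variable width \cite{Salasnich}. It can also be described by the chemical potential of the transverse problem, either in the local-density approximation \cite{Menotti} or inside a wave equation \cite{Mateo}.

For dipolar gases, Knight, Bland, Parker and Martin \cite{Knight} derived variable-width equations for arbitrary polarisation, and showed numerically that they improve on the fixed-width ones. Blakie, Baillie and Pal \cite{BBP} developed a Gaussian theory that includes quantum fluctuations. Parker and O'Dell \cite{Parker} used the transverse equation of state in the local-density approximation. Baillie and Blakie \cite{BB} solved the uniform slab, and proposed using its exact profile at the local density, together with a long-range term, for trapped clouds. These works do not bound the error of the reduction.

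Here we combine the transverse chemical potential, used as in Refs.~\cite{Mateo,Parker,BB}, with the kernel of Ref.~\cite{Cai} and an odd deformation of the transverse profile. We prove that the result is second-order accurate in the trap ratio, up to a logarithm, and that neither a Gaussian nor the exact symmetric profile can match this in general. Section II sets out the 3D model. Sections III and IV construct the 1D and 2D equations. Section V states and proves the error bounds, and Section VI concludes.

\section{The 3D Model}

Let $x\in\mathbb R^d$ denote the weakly confined coordinates and $y\in\mathbb R^{3-d}$ the tightly confined ones, with wave vectors $q$ and $p$. The symmetry axis $z$ is $x$ for a cigar ($d=1$) and $y$ for a pancake ($d=2$). The dipoles point along the unit vector $(e_\parallel,e_\perp)\in\mathbb R^d\times\mathbb R^{3-d}$, at an angle $\alpha$ to $z$.

We use oscillator units of the tight trap, with length $\ell$, and write $\lambda\ll1$ for the ratio of the trap frequencies. For $N$ atoms with scattering length $a_s>0$ we normalise $\int|\psi|^2=\N=4\pi a_sN/\ell$. The energy is
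\begin{equation}
E[\psi]=\int\Big[\tfrac12|\nabla\psi|^2+\big(\tfrac12y^2+V\big)|\psi|^2+\tfrac25\beta|\psi|^5\Big]+\tfrac12\big\langle|\psi|^2,U|\psi|^2\big\rangle ,
\end{equation}
where $V=\lambda^2x^2/2$ and $U$ is the Fourier multiplier
\begin{equation}
U(q,p)=1-\epsilon+3\epsilon\,\frac{(e_\parallel\cdot q+e_\perp\cdot p)^2}{q^2+p^2}.
\end{equation}
Here $\epsilon=\epsilon_{\rm dd}$ is the relative strength of the DDI and $\beta\ge0$ is the Lee-Huang-Yang coefficient \cite{Lima,BBP}. The model of Ref.~\cite{Knight} has $\beta=0$. We write $\|\cdot\|$ for the $L^2$ norm, and $\langle\cdot,\cdot\rangle_y$ and $|\cdot|_y$ when only $y$ is integrated. The operator $U_q$ acts on functions of $y$ with multiplier $U(q,\cdot)$.

A uniform tube or slab with column density $n$ has density $P_n=n\chi_n^2$, where $|\chi_n|_y=1$ and
\begin{equation}
h_n\chi_n=\mu(n)\chi_n,\qquad h_n=-\tfrac12\nabla_y^2+\tfrac12y^2+U_0P_n+\beta P_n^{3/2}. \label{eq:trans}
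\end{equation}
At $n=0$, $\chi_0$ is the oscillator Gaussian. It defines the fixed-width kernel, which we split as
\begin{equation}
\langle\chi_0^2,U_q\chi_0^2\rangle_y=u_0+K(q),\qquad K(0)=0. \label{eq:K}
\end{equation}
The squared Bogoliubov frequencies of the uniform system are the eigenvalues of $[h_n-\mu(n)+q^2/2]\Lop(n,q)$, where
\begin{equation}
\Lop(n,q)=h_n-\mu(n)+\tfrac12q^2+2n\chi_nU_q\chi_n+3\beta P_n^{3/2}.
\end{equation}
We assume that the uniform system is stable up to some density $n_1$.

\medskip\noindent\textbf{Condition (S).} Equation \eqref{eq:trans} has positive even solutions $\chi_n$ for $0\le n\le n_1$, continuous in the energy norm. Moreover $u_0>0$, and $\Lop(n,q)>0$ for $0<n\le n_1$ and all $q$.

\begin{lemma}\label{lem:trans}
Under (S), $\mu(n)$ and the Schwartz function $\chi_n$ are smooth in $t=\sqrt n$, with vanishing first derivatives at $t=0$, and $\mu'(n)>0$ on $[0,n_1]$. Condition (S) holds for every $n_1$ if $-\frac12<\epsilon<1$. It holds for small $n_1$ whenever $u_0>0$.
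\end{lemma}

\begin{proof}
Equation \eqref{eq:trans} is polynomial in $(t,\chi,\mu)$ and has no term linear in $t$. Its linearisation at fixed norm is invertible because $\Lop(n,0)$ is positive on $\chi_n^\perp$. The implicit function theorem in the domain of each power of $h_0$ gives the smoothness. For $v=\partial_n(\sqrt n\chi_n)$ we have $\Lop(n,0)v=\mu'\sqrt n\chi_n$. Hence $\mu'=2\langle v,\Lop(n,0)v\rangle_y>0$ for $n>0$, while $\mu'(0)=u_0$.

If $-\frac12<\epsilon<1$, then $U\ge\min(1-\epsilon,1+2\epsilon)>0$ and the transverse energy is strictly convex in the density. Its positive minimiser is unique, hence even and continuous in $n$. Since $\chi_n>0$ we have $h_n\ge\mu(n)$, and so $\Lop>0$.

For general $\epsilon$, the implicit function theorem at $t=0$ gives the branch for small $n$. It is positive because it is the ground state of $h_n$. For $\varphi=u\chi_n+\eta$ with $\eta\perp\chi_n$, the oscillator gap gives
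\[
\langle\varphi,\Lop\varphi\rangle_y\ge\big[\tfrac12q^2+2n(u_0+K(q))-Cn^2\big]|u|^2+c|\eta|_y^2 .
\]
This is positive for small $n$, because $K$ is bounded and continuous, so that
\begin{equation}
u_0+K(q)\ge\tfrac12u_0-Cq^2. \label{eq:Klow}
\end{equation}
\end{proof}

By compactness, the gap of $h_n$ above $\mu(n)$ is bounded below on $[0,n_1]$.

\section{One-Dimensional Equations}

This section and the next motivate the reduced equations. Their accuracy is proved in Section V.

\subsection{Axial Polarisation}

For $\alpha=0$ we have $U_0=1-\epsilon$, so Eq.~\eqref{eq:trans} is a contact problem \cite{Parker}. The rest of the interaction is $3\epsilon q^2/(q^2+p^2)$. Its average over any smooth, localised transverse profile begins with $(3\epsilon/2\pi)q^2\ln(1/|q|)$, and the profile enters only at order $q^2$. That order matters most at the edge of the cloud, where the density varies fastest. There the density is low and the profile is $\chi_0$.

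This suggests treating the local interaction exactly while leaving the long-range kernel at fixed width:
\begin{equation}
i\partial_tf=\Big\{-\tfrac12\nabla_x^2+V+\mu(|f|^2)+\K|f|^2\Big\}f . \label{eq:red}
\end{equation}
Here $\K$ is a Fourier multiplier equal to $K$ at long wavelengths. To exclude spurious short-wavelength collapse, we fix $0<\kappa<\min_{[0,n_1]}\mu'$ and set
\begin{equation}
\K(q)=\max\{K(q),-\kappa/2\}.
\end{equation}
We also continue $\mu$ smoothly beyond $n_1$, with $\mu'\ge\kappa$ and with $\mu$ linear for large $n$. The energy of Eq.~\eqref{eq:red} is then strictly convex in $|f|^2$, and it has a unique positive ground state of norm $\int f^2=\N$. Once $\mu(n)$ is tabulated, Eq.~\eqref{eq:red} requires a single convolution and no equation for a width.

\subsection{General Polarisation}

For any $\alpha$, Eq.~\eqref{eq:K} gives \cite{Cai}
\begin{equation}
K(q)=\frac{3\epsilon(3\cos^2\alpha-1)}{4\pi}\,\xi e^\xi\,\Gamma(0,\xi),\qquad \xi=q^2/2, \label{eq:K1}
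\end{equation}
where $\Gamma$ is the incomplete gamma function. Equation \eqref{eq:red} keeps its form, and transverse magnetostriction is contained in $\chi_n$ and $\mu(n)$.

An oblique field has a further effect. Write $U-U_0=A+B$, where
\begin{equation}
A=3\epsilon\,\frac{(e_\parallel\cdot q)^2-q^2(e_\perp\cdot p)^2/p^2}{q^2+p^2},\qquad
B=6\epsilon\,\frac{(e_\parallel\cdot q)(e_\perp\cdot p)}{q^2+p^2}.
\end{equation}
The term $B$ is odd in $p$ and averages to zero over any even profile. However, it is of first order in $q$, with leading part $B_0=6\epsilon(e_\parallel\cdot q)(e_\perp\cdot p)/p^2$. Acting on $P_{n(x)}(y)$, $B_0$ produces the odd potential $s\tau_n$, where
\begin{equation}
s=e_\parallel\cdot\nabla_xn,\qquad \tau_n=6\epsilon\,(e_\perp\cdot\nabla_y)\nabla_y^{-2}\,\partial_nP_n .
\end{equation}
The linear response of the profile is $s\zeta_n$, where $\zeta_n$ is the odd solution of
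\begin{equation}
\Lop(n,0)\zeta_n=-\tau_n\chi_n. \label{eq:zeta}
\end{equation}
All derivatives of $\tau_n$ are bounded, so $\zeta_n$ is a Schwartz function, smooth in $\sqrt n$. With $n=|f|^2$, we reconstruct the 3D wavefunction as
\begin{equation}
\Psi=fX,\qquad X=\frac{\chi_n+s\zeta_n}{(1+s^2|\zeta_n|_y^2)^{1/2}}. \label{eq:Psi}
\end{equation}

\section{Two-Dimensional Equations}

For a pancake, take $e_\parallel=(\sin\alpha,0)$ and $e_\perp=\cos\alpha$. Then $U_0=1-\epsilon+3\epsilon\cos^2\alpha$ is a constant, so Eq.~\eqref{eq:trans} is an ordinary differential equation for every $\alpha$ \cite{BB}. The 2D wave equation is Eq.~\eqref{eq:red} with \cite{Cai}
\begin{equation}
K(q)=\frac{3\epsilon}{2}\,\frac{q_1^2\sin^2\alpha-q^2\cos^2\alpha}{|q|}\,e^{q^2/2}\,{\rm erfc}\big(|q|/\sqrt2\big). \label{eq:K2}
\end{equation}
The leading term, now of order $|q|$, is again independent of the transverse profile. The 3D wavefunction is given by Eq.~\eqref{eq:Psi}.

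In this geometry the displacement of each slice can be found without solving Eq.~\eqref{eq:zeta}. Differentiating Eq.~\eqref{eq:trans} in $y$ gives $\Lop(n,0)\partial_y\chi_n=-y\chi_n$. Therefore
\[
2\langle y\chi_n,\zeta_n\rangle_y=2\langle\partial_y\chi_n,\tau_n\chi_n\rangle_y=-6\epsilon\cos\alpha\,\langle\chi_n^2,\partial_nP_n\rangle_y .
\]
For $\beta=0$ the Hellmann-Feynman relation reads $\mu'=U_0\langle\chi_n^2,\partial_nP_n\rangle_y$, and so
\begin{equation}
\int yX^2\,dy=-\frac{3\epsilon\sin2\alpha}{U_0}\,\partial_{x_1}\mu(n)+O(|s|^3). \label{eq:centre}
\end{equation}
Since $\mu(n)+V$ is nearly constant in the cloud, this describes a rigid tilt. Such tilts are known in the 3D Thomas-Fermi limit \cite{Sapina}. Theorem~\ref{thm:two} shows that the leading angle is independent of the atom number through the crossover.

\section{Comparison with the 3D Model}

We label the atom number by the peak column density $n_0$ of the local-density profile $n_L$. With $G(n)=\mu(n)-\mu(0)$ and $\nu_0=G(n_0)$,
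\begin{equation}
n_L=G^{-1}\big((\nu_0-V)_+\big),\qquad \N=\int n_L\,dx .
\end{equation}
Fix $\bar n<n_1$, put $\Lambda=\ln(1/\lambda)$, and suppose that
\begin{equation}
\lambda\Lambda\le n_0\le\bar n. \label{eq:range}
\end{equation}
This range contains the crossover $n_0\sim1$. It also contains the scaling used in Ref.~\cite{Knight}, where $N$ and the weak trap are fixed. That scaling gives $n_0\sim\lambda^{1/3}$ for cigars and $n_0\sim\lambda^{3/4}$ for pancakes.

Below, the positive constants $c$ and $C$, and those implied by $\lesssim$, $\asymp$ and $O(\cdot)$, are independent of $\lambda$ and $n_0$.

\begin{theorem}\label{thm:one}
Assume (S) and \eqref{eq:range}. Let $f$ be the ground state of Eq.~\eqref{eq:red} and let $\Psi$ be given by Eq.~\eqref{eq:Psi}. For all sufficiently small $\lambda$, $E$ has a positive local minimiser $\psi_*$ at fixed $\N$ such that
\begin{equation}
0\le\frac{E[\Psi]-E[\psi_*]}{\N}\le C\lambda^4\Lambda,\qquad
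\mathcal D[\Psi]\le C\lambda^2\sqrt{\Lambda/n_0},
\end{equation}
where $\mathcal D[\psi]=\N^{-1}\int\big||\psi|^2-\psi_*^2\big|$. If $-\frac12<\epsilon<1$, then $\psi_*$ is the 3D ground state, which is unique up to a phase.
\end{theorem}

Integration over $y$ shows that the bound on $\mathcal D$ also holds for the column density $f^2$.

\begin{theorem}\label{thm:two}
Under the same assumptions the following hold for small $\lambda$.

(a) If each transverse slice of $|\psi|^2$ is a Gaussian, with arbitrary $x$-dependent amplitude, centre and covariance, then $\mathcal D[\psi]\ge cn_0$.

(b) If $\epsilon\sin2\alpha\ne0$ and $|\psi|^2$ is even in $y$, then $\mathcal D[\psi]\ge c\lambda\sqrt{n_0}$.

(c) For a pancake with $\beta=0$, the tilt angle satisfies, uniformly in \eqref{eq:range},
\begin{equation}
\frac{\int x_1y\,\psi_*^2}{\int x_1^2\,\psi_*^2}=\lambda^2\left[\frac{3\epsilon\sin2\alpha}{1-\epsilon+3\epsilon\cos^2\alpha}+o(1)\right].
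\end{equation}
\end{theorem}

Part (a) applies to the wavefunctions of Refs.~\cite{Cai,Knight,BBP}, and part (b) to the ansatz $\sqrt n\chi_n$ of Ref.~\cite{BB}.

To prove Theorem~\ref{thm:one} we first bound the derivatives of $f$. We then show that $\Psi$ nearly solves the 3D equation, and that the 3D energy increases quadratically around it.

\subsection{The Low-Dimensional Ground State}

The cloud has radius $R=\sqrt{2\nu_0}/\lambda$, and the trapping force at its edge is of order $F=\lambda\sqrt{n_0}$. Thus $FR\asymp n_0$ and $\N\asymp n_0R^d$. The edge layer has thickness $F^{-1/3}\ll R$, as for contact interactions, where its structure and spectral gap are known \cite{Dalfovo,Gallo,Karali}. Define
\begin{equation}
D=F^{-1/3}+\big||x|-R\big|,\qquad \Omega=FD(1+D/R),\qquad b=\frac{(FD)^{1/2}}{(1+D/R)^{5}} .
\end{equation}
Each weight changes by a bounded factor on a ball of radius $D(x)/2$ about $x$. Also $b\lesssim1$ and $\Omega\ge F^{2/3}$.

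With $n=f^2$ and chemical potential $\mu(0)+\nu$, the ground state solves
\begin{equation}
\tfrac12\nabla^2f=Wf,\qquad W=V-\nu+G(n)+\K n. \label{eq:W}
\end{equation}
We write $O(F^\infty)$ for a quantity smaller than every power of $F$.

\begin{lemma}\label{lem:f}
For each $k\ge0$ and small $\lambda$, $|\nabla^kf|\lesssim bD^{-k}$. Uniformly in $x$,
\begin{equation}
n=n_L+O(F^{2/3}),\qquad W=(V-\nu_0)_++O(F^{2/3}), \label{eq:lda}
\end{equation}
and $(\K-K)n=O(F^\infty)$. There is a constant $M$ such that $W+Mn\ge c\Omega$.
\end{lemma}

\begin{proof}
We first treat Eq.~\eqref{eq:W} with $\K$ replaced by $K_a(q)=K(q)\vartheta(aq)$. Here $a=F^{-1/6}$, and $\vartheta$ is a smooth radial cutoff equal to one for $|q|\le1$. Equations \eqref{eq:K1} and \eqref{eq:K2} give $|\partial^jK|\lesssim|q|^{1-j}$ for $|q|\le1$. Summing over dyadic shells in $q$, we find that the real-space kernel $k_a$ obeys
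\begin{equation}
|\nabla^jk_a(x)|\lesssim(a+|x|)^{-d-1-j},\qquad \int k_a=0. \label{eq:ka}
\end{equation}

\emph{Step 1: the density.} A trial function of width $R$ has energy $O(n_0\N)$ above $\mu(0)\N$. Pairing Eq.~\eqref{eq:W} with $f$ therefore gives $0<\nu\lesssim n_0$. The function $n_\nu=G^{-1}((\nu-V)_+)$ is then bounded, with Lipschitz constant $O(F)$. Put $Z=\sup|n-n_\nu|$. By Eq.~\eqref{eq:ka},
\[
|K_an|\lesssim Z/a+F\ln(1/F).
\]

Let $\mathcal B$ be the ball of radius $F^{-1/3}$ about any point $x_0$, and let $\varphi$ be its first Dirichlet eigenfunction, with $\varphi(x_0)=1$. Write $w=\nu-V-K_an$, so that $W=G(n)-w$.

At a minimum of $f/\varphi$ we have $\nabla^2f/f\ge\nabla^2\varphi/\varphi=-CF^{2/3}$, and $f$ there is at most $f(x_0)$. Hence
\[
G(n(x_0))\ge\inf_{\mathcal B}w-CF^{2/3}.
\]
At a maximum of $f\varphi$ we have $\nabla^2f/f\le CF^{2/3}\varphi^{-2}$, and $n\varphi^2$ there is at least $n(x_0)$. Since $G'\ge\kappa$,
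\[
n(x_0)\le G^{-1}\big(\sup_{\mathcal B}w_+\big)+CF^{2/3}.
\]
Together these give $Z\lesssim F^{2/3}+Z/a$. Thus $Z\lesssim F^{2/3}$ and $W=(V-\nu)_++O(F^{2/3})$.

Because $\int Wn\le0$, the mass in the region $V>\nu+n_0$ is $O(F^{2/3}R^d)$. The remaining region has volume $O(R^d)$, so $|\int n_\nu-\int n_L|\lesssim F^{2/3}R^d$. The left side is at least $c|\nu-\nu_0|R^d$. This proves Eq.~\eqref{eq:lda}.

\emph{Step 2: the bound on $W+Mn$.} Let $J$ be a large constant. Where $D\ge JF^{-1/3}$, the bound follows from Eq.~\eqref{eq:lda}. In the layer $D\le2JF^{-1/3}$ we have $|W|\lesssim F^{2/3}$, and $f\gtrsim F^{1/3}$ on its inner side. Harnack's inequality \cite{GT} on the scale $F^{-1/3}$ extends this lower bound across the layer. A large $M$ now gives the claim.

\emph{Step 3: derivatives.} Put $m_k=\sup D^k|\nabla^kf|/b$, which is finite because $f$ is a Schwartz function. We show $m_k\lesssim1$ by induction.

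Let $g(f)=G(f^2)f$. By Lemma~\ref{lem:trans}, $|g^{(j)}(f)|\lesssim f^{(3-j)_+}$. A derivative $u$ of $f$ of order $k$ solves $(-\frac12\nabla^2+Q)u=S$. For $k=0$ we have $Q=W$ and $S=0$. For $k\ge1$ we have $Q=W+2nG'(n)$, and $S$ is a sum of terms
\[
\nabla^jw\,\nabla^{k-j}f\quad(1\le j\le k),\qquad g^{(j)}(f)\,\nabla^{k_1}f\cdots\nabla^{k_j}f\quad\Big(j\ge2,\ k_i\ge1,\ \sum k_i=k\Big).
\]
The induction hypothesis gives $|\nabla^jn|\lesssim(1+m_j)FD^{1-j}$ for $1\le j\le k$. Split $k_a$ smoothly at distance $D/2$, and in the far part move $j-1$ derivatives onto the kernel. Since $D\ge a$, Eq.~\eqref{eq:ka} yields
\[
|\nabla^jK_an|\lesssim a^{-1}(1+m_j)FD^{1-j}.
\]
As $|\nabla^jV|\lesssim\Omega D^{-j}$, we obtain $|S|\lesssim(1+m_k/a)\,\Omega bD^{-k}$.

Suppose $D(x_0)\ge JF^{-1/3}$, with $|x_0|>R$ if $k=0$. On the ball of radius $r_0=D(x_0)/2$ about $x_0$, Eq.~\eqref{eq:lda} gives $Q\ge Q_0=c\Omega(x_0)$. By the maximum principle on this ball,
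\[
|u(x)|\le\frac{\sup|S|}{Q_0}+\frac{|x-x_0|^2+d/Q_0}{r_0^2}\,\sup|u| .
\]
At $x_0$ this gives $D^k|u|/b\lesssim1+m_k(a^{-1}+J^{-3})$, with a constant independent of $J$.

At all other points $D^k|u|/b\le C_J$. For $k=0$ this follows from Eq.~\eqref{eq:lda}. For $k\ge1$ it follows from the interior estimate \cite{GT} $|\nabla v|\lesssim r_0^{-1}\sup|v|+r_0\sup|\nabla^2v|$, applied to $v=\nabla^{k-1}f$. Taking $J$ large and then $\lambda$ small closes the induction.

\emph{Step 4: removing the cutoff.} Call the solution just studied $f_a$, and its density $n_a$. Step 3 gives $\|\nabla^kn_a\|\lesssim F^{k/3}R^{d/2}$ for every $k$. The part of $n_a$ with $|q|>F^{1/6}$ is therefore $O(F^\infty)$ in every Sobolev norm. The same is true of $(\K-K_a)n_a$ and $(K-K_a)n_a$.

Now let $f$ be the ground state with kernel $\K$. Comparing its energy with that of $f_a$, convexity gives
\[
0\ge\langle(\K-K_a)n_a,\,n-n_a\rangle+\tfrac\kappa4\|n-n_a\|^2 .
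\]
Hence $\|f-f_a\|_4^2\le\|n-n_a\|=O(F^\infty)$. By elliptic regularity for the harmonic oscillator, each Schwartz seminorm of $f$ and $f_a$ is bounded by a power of $1/F$. Interpolation then gives $f-f_a=O(F^\infty)$ in every such seminorm, and the chemical potentials also differ by $O(F^\infty)$. All the estimates pass to $f$.
\end{proof}

\subsection{The Residual}

For real $\delta(x,y)$ define
\begin{equation}
\en\delta^2=\|\nabla_x\delta\|^2+\int\Omega\,\delta^2+\int\langle\delta,[h_n-\mu(n)]\delta\rangle_y\,dx .
\end{equation}
Write $\delta=u(x)\chi_n+\eta$ with $\langle\chi_n,\eta\rangle_y=0$. The transverse gap and the definition of $\Omega$ give
\begin{equation}
\|\eta\|+\|f\delta\|\lesssim\en\delta,\qquad \|\delta\|_{H^1}+\|y\delta\|+\|x\delta/R\|\lesssim F^{-1/3}\en\delta. \label{eq:norms}
\end{equation}
The 3D residual is $r=H\Psi$, where
\[
H=-\tfrac12\nabla^2+\tfrac12y^2+V+U\Psi^2+\beta|\Psi|^3-\mu(0)-\nu .
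\]

\begin{lemma}\label{lem:res}
With $\varrho^2=\N\lambda^4\Lambda\asymp F^3R^{d-1}\Lambda$, we have $|\langle r,\delta\rangle|\lesssim\varrho\en\delta$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:trans}, $X-\chi_0=f^2X_1+sX_2$, with $X_1$ and $X_2$ smooth in $(f,s)$. Lemma~\ref{lem:f} therefore gives, in every Schwartz seminorm in $y$,
\begin{equation}
\nabla_x^j(X-\chi_0)=O(b^2D^{-j}),\qquad \nabla_x^j(X-\chi_n)=O(b^2D^{-j-1}). \label{eq:X}
\end{equation}

\emph{Step 1: the omitted interaction.} For a function $\varphi(y)$, put
\[
\T(q)\varphi=[U_q-U_0-B_0(q)]\varphi-K(q)\int\varphi\,dy .
\]
We claim that, for a fixed large $m$,
\begin{equation}
|\partial_q^j\T(q)\varphi(y)|\lesssim|q|^{2-j}(1+y^2)\,|h_0^m\varphi|_y . \label{eq:T}
\end{equation}
Normalise $|h_0^m\varphi|_y=1$. The terms $A$ and $K$ contribute
\[
\int\frac{dp}{(2\pi)^{3-d}}\,A(q,p)\big[e^{ip\cdot y}\hat\varphi(p)-e^{-p^2/2}\hat\varphi(0)\big].
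\]
Only the part of the bracket that is even in $p$ survives, and it is $O((1+y^2)p^2(1+|p|)^{-4})$. Since $|\partial_q^jA|\lesssim|q|^{2-j}/p^2$, this contribution obeys Eq.~\eqref{eq:T}.

For $B-B_0$ only the odd part of $e^{ip\cdot y}\hat\varphi$ survives, and it is $O((1+|y|)|p|(1+|p|)^{-4})$. The claim then follows from
\[
|\partial_q^j(B-B_0)|\lesssim\frac{|q|^{3-j}}{|p|(q^2+p^2)},\qquad \int\frac{(1+|p|)^{-4}}{q^2+p^2}\,dp\lesssim\frac1{|q|}.
\]

Let $\rho$ be either $\Psi^2$ or $n\chi_0^2$, so that $\nabla_x^j\rho=O(FD^{1-j})$ for $j\ge1$. Decompose $\T$ into dyadic shells $|q|\asymp\sigma$. By Eq.~\eqref{eq:T}, each shell acts on $\nabla_x\rho$ through a kernel bounded by $C(1+y^2)\sigma^{d+1}(1+\sigma|x|)^{-d-2}$. It therefore contributes $O((1+y^2)F\sigma)$.

For $\sigma D>1$, split $\nabla_x\rho$ smoothly at distance $D/2$ from the point of evaluation. The far part gains a factor $(\sigma D)^{-2}$ from the decay of the kernel. The near part gains the same factor from two further derivatives. Summing the shells gives
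\begin{equation}
|\T\rho|\lesssim(1+y^2)F/D. \label{eq:Trho}
\end{equation}
Moreover $B_0P_n=s\tau_n$, and $B_0(\Psi^2-P_n)=O(F^2)$ by Eq.~\eqref{eq:X}. Thus
\begin{equation}
U\Psi^2=nU_0X^2+\K n+s\tau_n+\T\Psi^2+O(F^2). \label{eq:pot}
\end{equation}

\emph{Step 2: the size of $r$.} At fixed $n$, the expression
\[
[h_0+nU_0X^2+\beta f^3|X|^3+s\tau_n-\mu(n)]X
\]
vanishes at $s=0$ by Eq.~\eqref{eq:trans}. Its first derivative in $s$ vanishes there by Eq.~\eqref{eq:zeta}. It is therefore $O(s^2)=O(F^2)$. Equations \eqref{eq:W} and \eqref{eq:pot} now give, in the norm $|\cdot|_y$,
\begin{equation}
r=-\nabla f\cdot\nabla_xX-\tfrac12f\nabla_x^2X+fX\,\T\Psi^2+O(bF^2). \label{eq:r}
\end{equation}
Hence $|r|_y\lesssim b(F/D+F^2)$. Since $\int(1+D/R)^{-10}D^{-1}dx\lesssim R^{d-1}\Lambda$, we obtain $\|r\|\lesssim\varrho$.

\emph{Step 3: the component of $r$ along the profile.} Because $|X|_y=1$, the first two terms of Eq.~\eqref{eq:r} project onto $X$ as $\frac12f|\nabla_xX|_y^2=O(bF^2)$.

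For the third term we use $\langle\chi_0^2,\T(q)\chi_0^2\rangle_y=0$, which follows from Eq.~\eqref{eq:K}. This cancellation is the reason for keeping the kernel at fixed width. It gives
\[
\langle X^2,\T\Psi^2\rangle_y=\langle X^2-\chi_0^2,\T(n\chi_0^2)\rangle_y+\langle X^2,\T[n(X^2-\chi_0^2)]\rangle_y .
\]
The first term is $O(b^2F/D)=O(F^2)$. In the second, $\nabla_x^2[n(X^2-\chi_0^2)]=O(b^4D^{-2})$, so Eq.~\eqref{eq:T} and Plancherel's theorem bound its $L^2$ norm by $CF^2R^{d/2}$.

Projecting onto $\chi_n$ instead of $X$ adds $O(F|r|_y)=O(bF^2)$. Since $b^2/\Omega=(1+D/R)^{-11}$,
\[
\int\Omega^{-1}\langle\chi_n,r\rangle_y^2\,dx\lesssim F^4R^d\lesssim\varrho^2 .
\]
The lemma follows from $\langle r,\delta\rangle=\int u\langle\chi_n,r\rangle_y\,dx+\langle r,\eta\rangle$ and the Cauchy-Schwarz inequality.
\end{proof}

\subsection{Stability}

The quadratic term in the expansion of the constrained energy about $\Psi$ is
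\[
\Q_\Psi(\delta)=\langle\delta,H\delta\rangle+2\langle\Psi\delta,U\Psi\delta\rangle+3\beta\int|\Psi|^3\delta^2 .
\]

\begin{lemma}\label{lem:coer}
For small $\lambda$, $\Q_\Psi(\delta)\ge c\en\delta^2$.
\end{lemma}

\begin{proof}
Put $I(\delta)=\frac12\|\nabla_x\delta\|^2+\int W\delta^2$. By Eq.~\eqref{eq:W}, $I(\delta)=\frac12\int n|\nabla_x(\delta/f)|^2\ge0$. Equations \eqref{eq:norms}, \eqref{eq:Trho} and \eqref{eq:pot} show that $\Q_\Psi$ differs by $O(F^{1/3})\en\delta^2$ from
\[
\Q(\delta)=I(\delta)+\int\langle\delta,[h_n-\mu(n)+3\beta P_n^{3/2}]\delta\rangle_y\,dx+2\langle f\chi_n\delta,Uf\chi_n\delta\rangle .
\]

\emph{Localisation.} We use the standard IMS method \cite{CFKS}. Let $\omega(x)$ be a smooth bump of radius $F^{-1/2}$ with $\int\omega^2=1$. Replace $\delta$ by $\omega(x-x_0)\delta$ in $\Q$ and integrate over $x_0$. The kinetic term changes by $O(F)\|\delta\|^2$.

The multiplier $U$ is averaged in $q$ on the scale $F^{1/2}$, so it changes by $O(\min\{1,F^{1/2}/|p|\})$. For every $p$, the transform of $f\chi_n\delta$ in $y$ is bounded by $f|\delta|_y$. Splitting the integral at $|p|=F^{1/4}$ bounds the change in the interaction term by $CF^{1/4}\|f\delta\|^2$.

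Both errors are $o(1)\en\delta^2$, and localisation does not decrease $\en\delta^2$. It thus suffices to treat $\delta$ supported in one such ball, on which $n=n(x_0)+O(F^{1/2})$. Let $n_->0$ be a small constant.

\emph{Case $n(x_0)<n_-$.} Here $f\chi_n\delta=fu\chi_0^2+O(\sqrt{n_-}\en\delta)$ in $L^2$. Since $|\nabla f|\lesssim F^{2/3}$, we also have $\|\nabla(fu)\|\lesssim(\sqrt{n_-}+F^{1/3})\en\delta$. Equation \eqref{eq:Klow} then gives
\[
\Q(\delta)\ge I(\delta)+\int\langle\delta,[h_n-\mu(n)]\delta\rangle_y\,dx+u_0\|fu\|^2-C(\sqrt{n_-}+F^{2/3})\en\delta^2 .
\]
The first three terms are nonnegative and control $I(\delta)+M\|f\delta\|^2$. As $W+Mn\ge c\Omega$, their sum is at least $c\en\delta^2$, with $c$ independent of $n_-$. We fix $n_-$ small enough to absorb the last term.

\emph{Case $n(x_0)\ge n_-$.} Now $W=O(F^{2/3})$ on the ball. Freezing $n$ at $x_0$ gives
\[
\Q(\delta)=\int\frac{dq}{(2\pi)^d}\langle\hat\delta,\Lop(n(x_0),q)\hat\delta\rangle_y+O(F^{1/2})\|\delta\|^2 .
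\]
The operator $\chi_nU_q\chi_n$ is norm-continuous in $(n,q)$, by the same splitting in $p$ as above. Also $\Lop\ge h_0+q^2/2-C$. Condition (S) and compactness therefore give $\Lop\ge c(1+q^2+h_0)$ for $n_-\le n\le n_1$. Since $\Omega\lesssim1$ on the ball, the lemma follows.
\end{proof}

\subsection{Proofs of the Theorems}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
For a complex wavefunction $\psi$ with $\|\psi\|^2=\N$, put $\delta=|\psi|-\Psi$. Let $\mathcal U$ be the set of such $\psi$ with $\|\delta\|_4\le F^{2/5}$ and $\|\delta\|_5\le F^{2/5}$. It contains $\Psi$, because $|\Psi|-\Psi\le2f|s\zeta_n|$ is $O(F^{1/2})$ in both norms.

Taylor expansion gives
\[
E[\psi]\ge E[|\psi|]=E[\Psi]+2\langle r,\delta\rangle+\Q_\Psi(\delta)+O\big(\|\Psi\delta\|\|\delta\|_4^2+\|\delta\|_4^4+\|\delta\|_5^5\big).
\]
By Sobolev's inequality and Eq.~\eqref{eq:norms}, $\|\delta\|_4+\|\delta\|_5\lesssim F^{-1/3}\en\delta$. On $\mathcal U$ the remainder is therefore $O(F^{1/15})\en\delta^2$. Lemmas \ref{lem:res} and \ref{lem:coer} yield
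\begin{equation}
E[\psi]-E[\Psi]\ge c\en\delta^2-C\varrho\en\delta. \label{eq:well}
\end{equation}

For fixed $\lambda$, sets bounded in $\en\cdot$ are precompact in $L^2\cap L^5$. Hence $E$ has a nonnegative minimiser $\psi_*$ on $\mathcal U$. Equation \eqref{eq:well} implies
\[
\en{\psi_*-\Psi}\lesssim\varrho,\qquad 0\le E[\Psi]-E[\psi_*]\lesssim\varrho^2 ,
\]
which is the energy bound. Since $R\lesssim1/F$ and $d\le2$, we have $\varrho\lesssim F\sqrt\Lambda$. The $L^4$ and $L^5$ norms of $\psi_*-\Psi$ are thus $O(F^{2/3}\sqrt\Lambda)$, and $\psi_*$ lies in the interior of $\mathcal U$. It is a local minimiser, solves the 3D GPE, and is positive by the maximum principle.

Writing $\psi_*^2-\Psi^2=2\Psi\delta+\delta^2$, and using the Cauchy-Schwarz inequality with weight $\Omega$ and Eq.~\eqref{eq:norms}, we find
\begin{equation}
\int\Big(1+\frac{x^2}{R^2}+y^2\Big)|\psi_*^2-\Psi^2|\lesssim R^{d/2}\varrho+F^{-2/3}\varrho^2\lesssim\N\lambda^2\sqrt{\Lambda/n_0}. \label{eq:weighted}
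\end{equation}
This contains the density bound. For $-\frac12<\epsilon<1$ the energy is strictly convex in the density \cite{BCW}, so a positive stationary state is the unique ground state.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
In the range \eqref{eq:range} we have $\mathcal D[\Psi]=o(F)$ and $F=o(n_0)$.

(a) Suppose $\chi_n$ were Gaussian for some $n>0$. By Eq.~\eqref{eq:trans}, $U_0P_n+\beta P_n^{3/2}$ would be a square-integrable polynomial, hence zero. This would give $\mu(n)=\mu(0)$, contradicting $\mu'>0$.

At $n=0$ we have $[h_0-\mu(0)]\partial_n\chi=(u_0-U_0\chi_0^2)\chi_0$. If $\partial_n\chi$ were tangent to the Gaussian family, it would be a polynomial times $\chi_0$. The same argument would give $U_0\chi_0^2=0$, contradicting $u_0>0$.

The Gaussians, together with zero, form a closed subset of $L^1$, which is a smooth finite-dimensional manifold near $\chi_0^2$. The distance of $\chi_n^2$ from this set is therefore at least $cn$ on $[0,n_1]$. Hence $\int\big||\psi|^2-P_n\big|\ge c\int n^2\gtrsim n_0\N$. Since $\int|\Psi^2-P_n|\lesssim F\N$, the claim follows.

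(b) Since $\int\partial_nP_n\,dy=1$ and $\epsilon e_\perp\ne0$, neither $\tau_n$ nor $\zeta_n$ vanishes identically for any $n\in[0,n_1]$. By Eq.~\eqref{eq:lda}, the odd part of $\Psi^2$ then has $L^1$ norm at least
\[
c\int n|s|\,dx=\frac c2\int|e_\parallel\cdot\nabla(n^2)|\,dx\gtrsim n_0^2R^{d-1}\asymp F\N .
\]
The same lower bound holds for the odd part of $\psi_*^2$, and hence for the distance of $\psi_*^2$ from any even density.

(c) Let $\Pi(n)=\int_0^nn'\mu'(n')\,dn'$. Equation \eqref{eq:centre} and an integration by parts give
\[
\int x_1y\,\Psi^2=\frac{3\epsilon\sin2\alpha}{U_0}\int\Pi(n)\,dx+o(n_0\N).
\]
By Lemma~\ref{lem:f} and $F^{2/3}=o(n_0)$, we may replace $n$ by $n_L$ in $\int\Pi(n)$ and $\int x_1^2n$, with relative error $o(1)$. The identity $\partial_{x_1}\Pi(n_L)=-\lambda^2x_1n_L$ gives
\[
\int\Pi(n_L)\,dx=\lambda^2\int x_1^2n_L\,dx\asymp n_0\N .
\]
Finally, by Eq.~\eqref{eq:weighted}, replacing $\Psi$ by $\psi_*$ changes the numerator of the tilt angle by $o(n_0\N)$ and its denominator by $o(R^2\N)$.
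\end{proof}

\section{Conclusions}

A single wave equation, built from the transverse chemical potential and the fixed-width dipolar kernel, describes cigar-shaped and pancake-shaped dipolar BECs through the dimensional crossover. At fixed peak density, the density error is of order one for every variable-width Gaussian. It is at least of order $\lambda$ for every symmetric profile in an oblique field. For Eqs.~\eqref{eq:red} and \eqref{eq:Psi} it is $O(\lambda^2|\ln\lambda|^{1/2})$. For $-\frac12<\epsilon_{\rm dd}<1$ these statements need no stability assumption. For stronger dipoles they apply to a local minimiser, provided the uniform tube or slab is stable up to a density above the peak value.

The results are asymptotic, and we report no numerical tests. The constants have not been evaluated, and they may grow at high density or near the roton instability. The energy bound refers to the 3D energy of the reconstructed wavefunction. The theorems concern stationary states, so the accuracy of Eq.~\eqref{eq:red} for dynamics remains open, as does a comparable reduction for supersolid states.

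\begin{thebibliography}{99}
\bibitem{Cr} A. Griesmaier \emph{et al.}, Phys. Rev. Lett. \textbf{94}, 160401 (2005).
\bibitem{Dy} M. Lu, N. Q. Burdick, S. H. Youn, and B. L. Lev, Phys. Rev. Lett. \textbf{107}, 190401 (2011).
\bibitem{Er} K. Aikawa \emph{et al.}, Phys. Rev. Lett. \textbf{108}, 210401 (2012).
\bibitem{Lahaye} T. Lahaye \emph{et al.}, Rep. Prog. Phys. \textbf{72}, 126401 (2009).
\bibitem{Santos} L. Santos, G. V. Shlyapnikov, and M. Lewenstein, Phys. Rev. Lett. \textbf{90}, 250403 (2003).
\bibitem{Chomaz} L. Chomaz \emph{et al.}, Nat. Phys. \textbf{14}, 442 (2018).
\bibitem{Cai} Y. Cai, M. Rosenkranz, Z. Lei, and W. Bao, Phys. Rev. A \textbf{82}, 043623 (2010).
\bibitem{BBC} W. Bao, N. Ben Abdallah, and Y. Cai, SIAM J. Math. Anal. \textbf{44}, 1713 (2012).
\bibitem{BLM} W. Bao, L. Le Treust, and F. M\'ehats, arXiv:1501.02177.
\bibitem{Salasnich} L. Salasnich, A. Parola, and L. Reatto, Phys. Rev. A \textbf{65}, 043614 (2002).
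\bibitem{Menotti} C. Menotti and S. Stringari, Phys. Rev. A \textbf{66}, 043610 (2002).
\bibitem{Mateo} A. Mu\~noz Mateo and V. Delgado, Phys. Rev. A \textbf{77}, 013617 (2008).
\bibitem{Knight} M. J. Knight, T. Bland, N. G. Parker, and A. M. Martin, arXiv:1908.02395.
\bibitem{BBP} P. B. Blakie, D. Baillie, and S. Pal, arXiv:2004.09859.
\bibitem{Parker} N. G. Parker and D. H. J. O'Dell, Phys. Rev. A \textbf{78}, 041601(R) (2008).
\bibitem{BB} D. Baillie and P. B. Blakie, New J. Phys. \textbf{17}, 033028 (2015).
\bibitem{Lima} A. R. P. Lima and A. Pelster, Phys. Rev. A \textbf{84}, 041604(R) (2011).
\bibitem{Sapina} I. Sapina, T. Dahm, and N. Schopohl, arXiv:1006.4734.
\bibitem{Dalfovo} F. Dalfovo, L. Pitaevskii, and S. Stringari, Phys. Rev. A \textbf{54}, 4213 (1996).
\bibitem{Gallo} C. Gallo and D. Pelinovsky, arXiv:0911.3913.
\bibitem{Karali} G. D. Karali and C. Sourdis, arXiv:1205.5997.
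\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order} (Springer, 2001).
\bibitem{CFKS} H. L. Cycon, R. G. Froese, W. Kirsch, and B. Simon, \emph{Schr\"odinger Operators} (Springer, 1987).
\bibitem{BCW} W. Bao, Y. Cai, and H. Wang, J. Comput. Phys. \textbf{229}, 7874 (2010).
\end{thebibliography}

\end{document}
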